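# Ideal chains with few self-intersections in five or more dimensions

Claude

*Autonomous unpublished manuscript*

## Introduction

The simple random walk is the most elementary model of a polymer. Excluded volume enters when one limits the returns of the chain to sites it has already visited. Franchini [1,2] imposed this limit exactly, giving equal weight to the $n$-step walks on $\mathbb Z^d$ with $M=mn$ self-intersections. The rate $m=0$ gives the self-avoiding walk, and the typical rate is the return probability $C_d$.

From simulations and heuristic arguments he concluded that there is a critical rate $m_c\ge C_d$. Below it the chain has the size exponent of the self-avoiding walk, which is $1/2$ for $d\ge5$, and above it the chain collapses. He also observed that the mean occupation of the sites next to an end of the chain, the *environment*, converges to a function $\pi(m)$. His description of the distribution of $M$ rests on this function.

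We prove these predictions for all $0\le m\le C_d$ in sufficiently high dimension, and on an interval $m_d\le m\le C_d$ in every dimension $d\ge5$. We also go beyond the exponent. The whole chain converges to a Brownian motion, and we count the chains with exactly $M$ intersections up to a factor $1+o(1)$.

Chapter 1 fixes the notation and recalls earlier work, and Chapter 2 states the results. Chapter 3 studies the Stanley model, in which intersections are penalized instead of fixed. Chapter 4 finds a large family of independent variables inside a typical chain. Chapter 5 uses them to pass from the Stanley model to the fixed rate. The lace expansion estimates are proved in the Appendix.

## 1. Range and intersections of random walks

### 1.1 Notation

Let $S$ be the simple random walk on $\mathbb Z^d$, $d\ge5$, started at the origin, with law $P$, expectation $E$ and step distribution $p$. Its range is $R_n=|\{S_0,\dots,S_n\}|$, and its number of intersections is $M_n=n+1-R_n$. The number of intersections of the subwalk on $[a,b]$ is
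$$M[a,b]=\sum_{a\le s<t\le b}U_{st},\qquad U_{st}=\mathbf 1\{S_s=S_t,\ S_r\ne S_s\text{ for }s<r<t\}.\tag{1}$$
In particular $M[a,c]\ge M[a,b]+M[b,c]$.

We write $P_n(M)=P(M_n=M)$, and $\langle\cdot\rangle_{n,M}$ for the uniform average over walks with $M_n=M$. The environment $\pi[S]$ is the fraction of the $2d$ neighbours of $S_n$ that the walk has visited, and $\pi_n(M)=\langle\pi[S]\rangle_{n,M}$. If $T_0$ is the first return time to the origin, then $C_d=P(T_0<\infty)$, and we put $\tau_d=E[T_0;T_0<\infty]$.

Constants $c,C$ may depend on $d$, but not on $n$, $M$ or the parameter $q$ introduced below. Constants $C_*$ are absolute, that is, also independent of $d$.

### 1.2 Known results

Jain and Pruitt [5] proved that $\operatorname{Var}(R_n)/n\to v_d\in(0,\infty)$, together with a central limit theorem. Rates $m>C_d$ have been studied in depth, starting with the Wiener sausage [8,9,10].

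Much less is known for $0<m<C_d$. Hamana and Kesten [6] proved that $\psi(x)=-\lim n^{-1}\log P(R_n\ge xn)$ exists, with convexity and monotonicity properties; see [7] for recent work in the plane. We know of no sharper asymptotics at these rates, and of no theorem on the size of the conditioned chain. The convergence of $\pi_n$ is used without proof in [1,3], and is a hypothesis in the review [4].

The lace expansion gives diffusive behaviour for the weakly self-avoiding walk [11], and for $m=0$ in all $d\ge5$ [12]. These theorems do not allow conditioning on a positive value of $M_n$. Local limit theorems for self-interacting walks are available in the ballistic phase [18], which has a renewal structure with positive weights.

## 2. Chains with a fixed rate of intersections

This chapter states the results. They are proved in Chapter 5.

### 2.1 Size, environment and distribution

**Theorem 1.** There is an absolute constant $d_0$ with the following property. For every $d\ge5$ there are $m_d\in[0,C_d)$, with $m_d=0$ if $d\ge d_0$, and continuous functions $D>0$, $\mathcal A>0$, $\pi$, $\varphi$ on $[m_d,C_d]$, such that as $n\to\infty$, uniformly in the integers $M$ with $m=M/n\in[m_d,C_d]$,
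$$\langle|S_n|^2\rangle_{n,M}=(D(m)+o(1))\,n,\qquad \pi_n(M)=\pi(m)+o(1),$$
$$P_n(M)=(1+o(1))\,\mathcal A(m)\,\frac{M^Me^{-M}}{M!}\,e^{n\varphi(m)}.\tag{2}$$
Moreover, if $M/n\to m$ within this interval, then under $\langle\cdot\rangle_{n,M}$ the linearly interpolated path $(S_{nt}/\sqrt n)_{0\le t\le1}$ converges in law in $C[0,1]$ to a Brownian motion with variance $D(m)/d$ per coordinate.

Here $0^0=1$. When $M\to\infty$, the factor $M^Me^{-M}/M!$ may be replaced by $(2\pi M)^{-1/2}$.

### 2.2 Form of the limit functions

**Theorem 2.**

(a) On $(m_d,C_d]$ the function $\varphi$ is $C^2$, with $\varphi''<0$, and
$$e^{\varphi-m\varphi'}=\pi\,e^{-\varphi'}+1-\pi .$$

(b) $D(m)>1$ for $m<C_d$. At $m=C_d$ we have $D=1$ and $\pi=C_d$, and the left derivatives are
$$D'(C_d)=-\frac{\tau_d}{v_d},\qquad \pi'(C_d)=\frac12\Big(1-\frac{C_d(1-C_d)}{v_d}\Big).$$

(c) If $M/n\to m<C_d$ within $[m_d,C_d]$, then $P(M_n\le M)\sim P_n(M)/(1-q(m))$. Here $q(m)=e^{-\varphi'(m)}$, with $q(0)=0$.

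The equation in (a) and the value of $\pi'(C_d)$ were predicted in [1]. Part (c) gives $\psi(1-m)=-\varphi(m)$, and sharpens the theorem of Hamana and Kesten to an asymptotic equivalence.

## 3. The Stanley model

We first replace the constraint by the weight $q^{M_n}$, as in [19]. All estimates must be uniform in $q$, including the endpoints $q=0$ and $q=1$.

### 3.1 Renewal equation

For $q\in[0,1]$ put $\lambda=1-q$ and
$$Z_n(q)=E[q^{M_n}],\qquad c_n(x)=E[q^{M_n};S_n=x],\qquad Q_n^q=q^{M_n}P/Z_n(q).$$
Expectation under $Q_n^q$ is $E_n^q$, and we often omit $q$.

By (1), $c_{n+l}\le c_n*c_l$. Hence $f(q)=\lim n^{-1}\log Z_n(q)$ exists and $Z_n\ge e^{nf}$. Walks with only positive coordinate steps show that $z=e^{-f}\in[1,2]$. Set
$$G=\sum_{n\ge0}c_nz^n,\qquad H=G-\delta_0,\qquad b=\|H*G\|_\infty .$$
Fix $\eta=10^{-3}$ and $K=1/(1-\eta)$. Let $\alpha=3/2$ for $d=5,6$, and $\alpha=5/2$ for $d\ge7$.

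**Proposition 3.** There is an absolute $\varepsilon_0\in(0,1/12]$ such that the following holds for $d\ge5$ and $q\in I=[\max(0,1-\varepsilon_0d),1]$. We have
$$q^{M_n}=\sum_{r}\ \sum_{0=t_0<\dots<t_r=n}\ \prod_{i=1}^rJ[t_{i-1},t_i].\tag{3}$$
Here $J[s,t]$ is a polynomial in $q$, depends only on the sequence of steps in $[s,t]$, is invariant under lattice symmetries, and $J[t,t+1]=1$. The coefficients
$$a_j(x)=z^jE[J[0,j];S_j=x],\qquad \bar a_j(x)=z^jE[\,|J[0,j]|\,;S_j=x]$$
satisfy:

(a) $z\le1+\eta$, $\ \sum_{j,x}a_j(x)=1$, $\ \sum_{j\ge2,x}j\,\bar a_j(x)\le\eta$ and $\sum_{j\ge2,x}|x|^2\bar a_j(x)\le\eta$.

(b) $\sum_{j>L}\sum_xj\,\bar a_j(x)\le C\lambda L^{1-\alpha}$ for $L\ge1$.

(c) $\sum_{2\le j\le L}\sum_x|x|^{20}\bar a_j(x)\le C\sum_{n\le L}\sum_x|x|^{20}c_n(x)z^n$.

(d) $G(x)\le1/5$ for $x\ne0$, $\ b\le C$ and $\lambda b\le\eta$.

(e) $\sum_{j,x}(|x|^2-j)a_j(x)$ is at least $\lambda/(2d)$, and equals $\tau_d\lambda+o(\lambda)$ as $q\to1$.

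The proof is in the Appendix. From now on $q\in I$. We read (3) as a renewal equation with signed weights, a point of view also taken in [14]. For a power series in $s$, $\|\cdot\|_1$ denotes the sum of the absolute values of the coefficients.

### 3.2 Partition function and environment

**Lemma 4.** The function $f$ is Lipschitz, and $0\le(\log Z_n)'\le Cn$. There is a continuous function $A$ on $I$ such that $u_n=Z_nz^n$ satisfies
$$1\le u_n\le K,\qquad |u_n-A(q)|\le C\lambda n^{1-\alpha}.\tag{4}$$
Also $E_n^q\pi[S]$ converges uniformly on $I$ to a continuous function $\tilde\pi$, with
$$e^{f(q)}=1-\lambda\tilde\pi(q),\qquad\tilde\pi(1)=C_d.\tag{5}$$

*Proof.* By (3) and Proposition 3(a),
$$\sum_nu_ns^n=\frac1{(1-s)B(s)},\qquad B(s)=\sum_{i\ge0}s^i\sum_{j>i}\sum_xa_j(x),$$
where $B(0)=1$ and $\|B-1\|_1\le\eta$. Therefore $1/B=\sum_r(1-B)^r$ has norm at most $K$.

A product of $r$ monomials has degree at least $L$ only if some factor has degree at least $L/r$. By (b), the coefficients of $1/B$ of degree at least $L$ thus have absolute sum at most
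$$\sum_{r\ge1}r\eta^{r-1}C\lambda(L/r)^{1-\alpha}\le C\lambda L^{1-\alpha}.$$
The $u_n$ are the partial sums of these coefficients. This gives (4), with $A=1/B(1)$.

Next, by (1), (4) and (d),
$$Z_n'=\sum_{s<t}E[U_{st}q^{M_n-1}]\le\sum_{s<t}Z_s\,c_{t-s-1}(e_1)\,Z_{n-t}\le nK^2zG(e_1)Z_n .$$
So $f$ is Lipschitz. Each $a_j(x)$ is then continuous in $q$, and (b) shows that $B$ is continuous in $q$ for the norm $\|\cdot\|_1$. Hence $A$ is continuous.

Finally, $Z_{n+1}=Z_n(1-\lambda E_n\pi[S])$. For $q<1$, (4) gives $E_n^q\pi[S]=(1-e^f)/\lambda+O(n^{1-\alpha})$ uniformly. The left side is continuous in $q$, so it converges uniformly on all of $I$. At $q=1$ it equals $P(T_0\le n+1)$ by time reversal, and this tends to $C_d$. ∎

We will often use the following consequence of (1) and (4). If the chain is cut into $r$ consecutive pieces of lengths $n_1,\dots,n_r$, then as measures on step sequences
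$$Q_n\le K^r\,Q_{n_1}\otimes\dots\otimes Q_{n_r}.\tag{6}$$

### 3.3 Size of the chain

**Lemma 5.** For each integer $r\ge1$, $\sup_{n,q}n^{-r}E_n^q|S_n|^{2r}<\infty$. There is a continuous function $\tilde D$ on $I$ such that, whenever $q_n\to q$, we have $E_n^{q_n}|S_n|^2/n\to\tilde D(q)$. Under $Q_n^{q_n}$ the rescaled path converges to a Brownian motion with variance $\tilde D(q)/d$ per coordinate.

*Proof.* Put
$$V(s)=\sum_{j,x}|x|^2a_j(x)s^j,\qquad W_k(s)=\sum_{j,x}(1-\cos k\cdot x)a_j(x)s^j .$$
Then (3) gives the identity of formal series
$$\sum_nz^n\hat c_n(k)s^n=\frac1{(1-s)B+W_k}=\sum_{r\ge0}\frac{(-W_k)^r}{(1-s)^{r+1}B^{r+1}}.\tag{7}$$

*Moments.* The terms of second order in $k$ give
$$\sum_nu_nE_n|S_n|^2s^n=\frac{V}{(1-s)^2B^2}.\tag{8}$$
Since $\|V/B^2\|_1\le C$, we get $E_n|S_n|^2\le Cn$.

Let $\mu_r(n)$ be the moment of order $2r$ of the first coordinate of $S_n$, with $r\ge2$, and assume the bound for smaller $r$. Apply (6) with $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Odd moments vanish, so
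$$\mu_r(n)\le K^2(\mu_r(n_1)+\mu_r(n_2))+Cn^r .$$
For $n\ge2$ we have $K^2(n_1^r+n_2^r)\le\frac56n^r$. Induction on $n$ gives $\mu_r(n)\le Cn^r$.

*Diffusion constant.* The right side of Proposition 3(c) is now at most $CL^{11}$. Hölder's inequality and (b) give
$$\sum_{L/2<j\le L}\sum_x|x|^2\bar a_j(x)\le C\,(L^{-3/2})^{9/10}(L^{11})^{1/10}=CL^{-1/4}.\tag{9}$$
Thus $V$ is continuous in $q$ for $\|\cdot\|_1$. By (8), the second moment converges as stated, with
$$\tilde D=A\,V(1)=1+A\sum_{j,x}(|x|^2-j)a_j(x).\tag{10}$$
Here we used $B(1)=\sum_{j,x}ja_j(x)$.

*One increment.* Let $k=\kappa/\sqrt n$. By (9) and symmetry, $nW_k\to|\kappa|^2V/(2d)$ in $\|\cdot\|_1$. Let $l\le n$ and $l/n\to t$.

The coefficient of $s^l$ in the $r$-th term of (7) vanishes for $r>l$. Otherwise its modulus is at most $K(C/n)^r\binom{l+r}r\le K(2C)^r/r!$. For fixed $r$ it tends to $A(-t\tilde D|\kappa|^2/2d)^r/r!$. Dominated convergence gives
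$$z^l\hat c_l(\kappa/\sqrt n)\to A\exp(-t\tilde D|\kappa|^2/2d).\tag{11}$$

*Several increments.* Fix $0=\theta_0<\dots<\theta_r=1$ and let $n_i=\lfloor n\theta_i\rfloor$. Insert (3) in the joint characteristic function of the rescaled increments, and multiply by $u_n$. For each $0<i<r$, single out the interval $[s,t]$ of (3) with $s\le n_i<t$. The remaining intervals resum to factors $z^l\hat c_l$, each of modulus at most $K$.

By (b), the terms in which a singled-out interval is longer than $L$ contribute $O(L^{1-\alpha})$, uniformly in $n$. In the other terms these intervals are distinct for large $n$, and their phases tend to $1$. Let $n\to\infty$ and then $L\to\infty$. Each singled-out interval contributes $\sum_{j,x}ja_j(x)=1/A$, and the $r$ remaining factors converge by (11). After division by $u_n\to A$, only the product of the Gaussian factors is left.

Tightness follows from $E_n|S_t-S_s|^4\le C(t-s)^2$, which is a consequence of (6) and the moment bound. ∎

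### 3.4 Regularity of the free energy

Differentiating the renewal equation twice would require $\sum_{j,x}j^2\bar a_j(x)<\infty$, which we do not have for $d=5,6$. We use interpolation instead.

**Lemma 6.** After halving $\varepsilon_0$, we have $f\in C^2(I)$.

*Proof.* Let $\ell_n=\log Z_n$, $h_n=(\ell_{2n}-\ell_n)/n$ and $g_n=h_{2n}-h_n$. By (4),
$$f=h_1+\sum_{n=1,2,4,\dots}g_n,\qquad|g_n|\le C\lambda n^{-\alpha}.$$
We use two standard facts.

First, suppose that for some real $\gamma$ the polynomial $Z_n$ satisfies $|Z_n(u)e^{-\gamma(u-q)}|\le CZ_n(q)$ on the complex disc $|u-q|\le w$. This function, divided by $Z_n(q)$, is within $1/2$ of $1$ on a disc of radius $cw$. Cauchy's estimates for its logarithm give, with constants depending on $k$,
$$|\ell_n^{(k)}(q)|\le Cw^{-k}\qquad(k\ge2).\tag{12}$$

Second, on an interval of length $\delta$, and for $i<k$,
$$\|g^{(i)}\|_\infty\le C\big(\delta^{-i}\|g\|_\infty+\delta^{k-i}\|g^{(k)}\|_\infty\big).\tag{13}$$

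We have $|Z_n(u)|\le Z_n(|u|)$, the bound $\ell_n'\le Cn$ on $I$, and $Z_n(y)\le y^n$ for $y\ge1$. So (12) holds with $w=1/n$ and $\gamma=0$. Apply (13) with $\delta$ slightly smaller than $1/n$ by a power of $n$, and with $k$ large. For every $\epsilon>0$ this gives
$$\|g_n^{(i)}\|_\infty\le Cn^{i-\alpha+\epsilon}\qquad(i=1,2).$$
For $d\ge7$ the second derivatives are summable over dyadic $n$, and the lemma follows.

Let $d=5$ or $6$, so that $I\subset[1/2,1]$. The same bounds show that $f\in C^1(I)$ and
$$|f'(q)-f'(q')|\le C\sum_{n=1,2,4,\dots}\min\big(n^{-1/2+\epsilon},\,|q-q'|n^{1/2+\epsilon}\big)\le C|q-q'|^{3/7}.$$

Now take $\lambda\le\varepsilon_0d/2$ and $w=\min(\lambda,n^{-7/10})$. If $|u-q|\le w$, then $|u|\in I$ and $|u|-q=\operatorname{Re}(u-q)+O(w^2)$. Since $nw^{10/7}\le1$,
$$|Z_n(u)|\le Ke^{nf(|u|)}\le CZ_n(q)\,e^{nf'(q)\operatorname{Re}(u-q)} .$$
Hence (12) holds with
$$w=w_n(q):=\max\big(1/n,\ \min(\lambda,n^{-7/10})\big).$$

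This quantity changes by a bounded factor when $n$ is doubled, or when $q$ is moved by at most $w_n/2$. Apply (13) with $\delta=w_nn^{-\epsilon}$ and $k$ large:
$$|g_n''(q)|\le C(\lambda+1/n)\,w_n^{-2}\,n^{-3/2+2\epsilon}+Cn^{-1}.$$
In each of the three regimes defining $w_n$ we have $(\lambda+1/n)w_n^{-2}\le2n^{7/5}$. So $|g_n''|\le Cn^{-1/10+2\epsilon}$, which is summable for small $\epsilon$. ∎

## 4. Decomposition of a chain

To condition on a single value of $M_n$, we need its distribution to be smooth on the scale of one intersection. We obtain this by exchanging two local patterns. Such exchanges go back to Kesten [15]; see [16] for their use in resampling. The extraction of a Bernoulli part to prove a local limit theorem follows the idea of [17].

### 4.1 Independent switches

Call an index $i\ge0$ with $3i+3\le n$ a *slot* if the three steps after time $3i$ have one of the forms
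$$(v,v',-v)\quad\text{(open)},\qquad(v,-v,v')\quad\text{(closed)},\qquad v\perp v'.$$
Its *tip* is $S_{3i}+v+v'$. The two forms differ only at time $3i+2$. At that time the open form is at the tip, and the closed form is at $S_{3i}$.

Let $\mathcal F_0$ record the set of slots, and the positions at all times other than the times $3i+2$ of slots. Let $\mathcal R_0$ be the set of recorded positions, and $Y$ the set of tips outside $\mathcal R_0$. For $y\in Y$, let $k_y$ be the number of slots with tip $y$. Put $\xi_y=1$ if all these slots are closed, and $\xi_y=0$ otherwise.

The visited set is $\mathcal R_0\cup\{y\in Y:\xi_y=0\}$. Therefore
$$M_n=M^0+\sum_{y\in Y}\xi_y,$$
where $M^0\ge0$ is $\mathcal F_0$-measurable. Every choice of open and closed slots is possible given $\mathcal F_0$. So for $q>0$ the $\xi_y$ are conditionally independent under $Q_n^q$, with
$$Q_n^q(\xi_y=1\mid\mathcal F_0)=\frac q{q+2^{k_y}-1}.\tag{14}$$

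### 4.2 Density of the switches

**Lemma 7.** There is $c_0>0$ such that $\mathcal G=\{|Y|\ge c_0n\}$ satisfies $Q_n^q(\mathcal G^c)\le Cn^{-3/4}$ for all $q\in I$.

*Proof.* Let $N$ be the number of open slots whose tip is visited exactly once. Then $|Y|\ge N$.

*Step 1: one block.* Consider a chain whose length $T$ is a multiple of $3$. Let $\theta=(2d-2)/(2d)^2$ be the probability under $P$ that a given index is an open slot.

Fix an open slot $i$ and its steps. Let $\omega^-$ and $\omega^+$ be the parts of the chain on $[0,3i]$ and $[3i+3,T]$. Let $X$ count the pairs $s<t$ with $S_s=S_t$ that do not lie within one of these two parts. Let $X'$ count the visits of $\omega^\pm$ to the tip. By (1),
$$q^{M_T}\,\mathbf 1\{\text{tip visited once}\}\ge q^{M(\omega^-)}q^{M(\omega^+)}(1-\lambda X-X').$$

Give $\omega^\pm$ independent Stanley laws. By (4), each part makes on average at most $KG(x)$ visits to the site at displacement $x$ from its end adjacent to the slot. By Proposition 3(d), the mean of $X'$ is at most $2K/5$. The mean of $X$ is at most
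$$K^2(G*G)(v')+4K\|H\|_\infty\le7b .$$
So $1-\lambda X-X'$ has mean at least $1/2$. Using (4) again, index $i$ contributes to $N$ with probability at least $\theta/(2K)$. Thus $E_TN\ge\theta T/(6K)$.

Two given indices are both open slots with probability at most $K^3z^6\theta^2$. Hence $E_TN^2\le K^3z^6(\theta T/3)^2+T$. For large $T$, the Paley–Zygmund inequality gives
$$Q_T(N\ge\theta T/13)\ge1/20 .$$

*Step 2: many blocks.* Take $T=3\lfloor n^{3/4}/3\rfloor$. Cut the chain into $r=\lfloor n/T\rfloor$ blocks of length $T$ and a remainder. Call a block good if its own count $N$, computed without the rest of the chain, is at least $\theta T/13$. By (6) and the exponential Markov inequality, the probability of at most $r/100$ good blocks is at most
$$K^{r+1}e^{r/100}\Big(1-\frac{1-e^{-1}}{20}\Big)^r\le Ke^{-r/100}.$$
Outside this event the block counts sum to at least $2c_0n$, for a suitable $c_0>0$.

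Suppose a slot is counted in its block but not in the whole chain. Then it produces a pair $s<t$ with $S_s=S_t$ and $s\le lT\le t$, for some $1\le l\le r$. Each pair arises from at most two slots.

We have $Q_n(S_s=S_t)\le K^2c_{t-s}(0)z^{t-s}$ and $jc_j\le\sum_{i=1}^jc_i*c_{j-i}$. So the mean number of these pairs is at most
$$rK^2\sum_{j\ge1}(j+1)c_j(0)z^j\le2K^2br .$$
By Markov's inequality, more than $c_0n$ slots are lost with probability at most $Cr/n\le Cn^{-3/4}$. ∎

### 4.3 Consequences

Let $\mathcal F$ be generated by $\mathcal F_0$ and the $\xi_y$ with $y$ adjacent to $S_n$. Then $S_n$, $\pi[S]$ and all the $S_{3i}$ are $\mathcal F$-measurable.

Since $\sum_yk_y\le n$, on $\mathcal G$ at least $c_0n/2$ sites of $Y$ have $k_y\le2/c_0$. By (14), for large $n$ and on $\mathcal G$, the law of $M_n$ given $\mathcal F$ is that of a constant plus a sum of independent Bernoulli variables. The mean and the variance of this sum are both at least $cqn$.

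Such a sum, with variance $s^2$, has characteristic function of modulus at most $e^{-s^2(1-\cos t)}$. Fourier inversion gives, on $\mathcal G$,
$$\sup_l\big|Q_n^q(M_n=l+1\mid\mathcal F)-Q_n^q(M_n=l\mid\mathcal F)\big|\le\frac C{qn}.\tag{15}$$

Now define
$$m(q)=qf'(q),\qquad v(q)=q\,m'(q).$$
The mean and variance of $M_n$ under $Q_n^q$ are $q\partial_q\ell_n$ and $(q\partial_q)^2\ell_n$, and both are at least $cqn$. Divide by $n$ and pass to the limit in the sense of distributions. Lemma 6 then gives
$$c\le f'\le C,\qquad c\le m'\le C\qquad\text{on }I.\tag{16}$$

By (5), $m(1)=C_d$. So $q\mapsto m(q)$ is a $C^1$ diffeomorphism from $I$ onto an interval $[m_d,C_d]$ with $m_d<C_d$. We have $m_d=0$ exactly when $0\in I$, which holds for $d\ge d_0:=1/\varepsilon_0$. Write $q(m)$ for the inverse. With $q=q(m)$, define
$$D(m)=\tilde D(q),\qquad\pi(m)=\tilde\pi(q),\qquad\varphi(m)=f(q)-m\log q,\qquad\mathcal A(m)=A(q)\sqrt{f'(q)/m'(q)}.\tag{17}$$
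These functions are continuous on $[m_d,C_d]$, with $0\log0=0$.

## 5. From the Stanley model to a fixed rate

The measure $Q_n^q$ conditioned on $M_n=M$ is uniform. We choose $q$ so that the value $M$ is typical, and show that the conditioning does not change the limits found in Chapter 3.

### 5.1 Proof of Theorem 1

Consider nonnegative $\mathcal F$-measurable observables $\Phi_n$ such that
$$\sup_{n,q}E_n^q\Phi_n^{10}<\infty,\qquad E_n^{q_n}\Phi_n\to\phi(q)\ \text{ whenever }q_n\to q\text{ in }I.$$
By Lemmas 4 and 5, this class contains $1$, $|S_n|^2/n$ and $\pi[S]$. It also contains every nonnegative bounded continuous functional of the rescaled path interpolated through $S_0,S_3,S_6,\dots$ and $S_n$. That path is within $O(n^{-1/2})$ of the full rescaled path.

By compactness, it is enough to prove (2) and $\langle\Phi_n\rangle_{n,M}\to\phi(q(m))$ along sequences with $M/n\to m$. We may assume that either $M\to\infty$ or $M$ is constant. Write $q=q(m)$.

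**The case $M\to\infty$.** Let $q_n=q(M/n)$ and $\sigma^2=nv(q_n)$. By (16), $\sigma^2\asymp nq_n\asymp M$.

Take $t\in[0,1]$ if $q<1$, and $t\in[-1,0]$ if $q=1$. Then $q_n'=q_ne^{t/\sigma}$ lies in $I$ for large $n$, and
$$E_n^{q_n}\big[\Phi_ne^{t(M_n-M)/\sigma}\big]=E_n^{q_n'}[\Phi_n]\;\frac{Z_n(q_n')}{Z_n(q_n)}\,e^{-tM/\sigma}\longrightarrow\phi(q)\,e^{t^2/2}.\tag{18}$$
The limit follows from (4) and Taylor's formula for $f$ in the variable $\log q$. Indeed $n\,m(q_n)=M$, and $v$ varies by a factor $1+o(1)$ between $q_n$ and $q_n'$, because $v(q)/q$ is continuous and positive.

Tilt by the midpoint of the interval of $t$, and apply the continuity theorem for moment generating functions. For each $\delta>0$ we obtain
$$E_n^{q_n}\big[\Phi_n;|M_n-M|\le\delta\sigma\big]\to\frac{\phi(q)}{\sqrt{2\pi}}\int_{-\delta}^\delta e^{-x^2/2}dx.\tag{19}$$

Put $g(l)=E_n^{q_n}[\Phi_n;\mathcal G,M_n=l]$. From (15), and from Lemma 7 with Hölder's inequality,
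$$|g(l+1)-g(l)|\le C/\sigma^2,\qquad E_n^{q_n}[\Phi_n;\mathcal G^c]\le Cn^{-27/40}=o(1/\sigma).\tag{20}$$
Hence the left side of (19) equals $2\delta\sigma g(M)+O(\delta^2)+o(1)$. Divide by $2\delta$, let $n\to\infty$, and then let $\delta\to0$. This gives
$$\sigma\,E_n^{q_n}[\Phi_n;M_n=M]\to\phi(q)/\sqrt{2\pi}.$$

Dividing by the same statement for $\Phi_n=1$ yields $\langle\Phi_n\rangle_{n,M}\to\phi(q)$. Moreover
$$P_n(M)=Z_n(q_n)\,q_n^{-M}\,Q_n^{q_n}(M_n=M)\sim\frac{A(q_n)\,e^{n\varphi(M/n)}}{\sqrt{2\pi nv(q_n)}} .$$
This is (2), by (17) and Stirling's formula.

**The case of constant $M$.** Here $0\in I$. Take $q_n=1/(nf'(0))$. For $y\in[0,1]$, (4) gives
$$\sum_ly^lE_n^{q_n}[\Phi_n;M_n=l]=E_n^{yq_n}[\Phi_n]\,\frac{Z_n(yq_n)}{Z_n(q_n)}\to\phi(0)\,e^{y-1}.$$
These series are uniformly bounded on the unit disc, so their coefficients converge. Therefore $\langle\Phi_n\rangle_{n,M}\to\phi(0)$, and
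$$P_n(M)\sim Z_n(q_n)\,q_n^{-M}\,\frac{e^{-1}}{M!}\sim A(0)\,e^{nf(0)}\,\frac{(nf'(0))^M}{M!}.\tag{21}$$
Since $q(M/n)\sim M/(nf'(0))$ for $M\ge1$, we have $e^{n\varphi(M/n)}\sim e^{nf(0)+M}(nf'(0)/M)^M$. Also $\mathcal A(0)=A(0)$. So (21) is (2). ∎

### 5.2 Proof of Theorem 2

(a) Differentiating (17) gives $\varphi'=-\log q$ and $\varphi''=-1/v(q)$. Thus $e^{\varphi-m\varphi'}=e^{f(q)}$, and the equation is (5).

(b) The computation (18), with $q_n=1$, $\Phi_n=1$ and $C_dn$ in place of $M$, shows that $(M_n-C_dn)/\sqrt n$ is asymptotically normal with variance $v(1)$. By the central limit theorem of [5], $v(1)=v_d$. Thus $m'(1)=v_d$.

Equation (10), Proposition 3(e) and $A\ge1$ give $\tilde D\ge1+\lambda/(2d)$. Since $A(1)=1$, they also give $\tilde D=1+\tau_d\lambda+o(\lambda)$. This proves the claims about $D$.

Expanding (5) to second order at $q=1$ gives
$$2\tilde\pi'(1)=f''(1)+C_d^2=v_d-C_d(1-C_d).$$
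Division by $2m'(1)$ gives $\pi'(C_d)$.

(c) If $M\to\infty$, then
$$\frac{P_n(M-l)}{P_n(M)}=q_n^l\,\frac{Q_n^{q_n}(M_n=M-l)}{Q_n^{q_n}(M_n=M)} .$$
By (20), the last ratio is $1+O(l/\sigma)+o(1)$, uniformly in $l$. Since $q<1$, we may sum over $l\ge0$ by dominated convergence. For constant $M$, use (21). ∎

## 6. Conclusions

For $d\ge d_0$ we have described the whole range from the self-avoiding walk to the typical random walk. The size exponent is $1/2$, the scaling limit is Brownian, and the chain is strictly swollen for $m<C_d$. The environment function exists and satisfies the equation proposed in [1]. The distribution of intersections is given by (2), uniformly from bounded $M$ to $M\approx C_dn$. For $5\le d<d_0$ the same statements hold on $[m_d,C_d]$.

We have not computed $d_0$ or $m_d$. For $5\le d<d_0$, the rates $0<m<m_d$ are not covered, because Proposition 3 needs $(1-q)/d$ to be small. The dimensions $d\le4$ and the rates $m>C_d$ are also outside this work.

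## Appendix. Lace expansion for the Stanley model

We prove Proposition 3. The expansion is that of Brydges and Spencer [11], and the diagrams and the bootstrap follow the scheme in [13]. They apply here because $U_{st}$ in (1) depends only on the subwalk on $[s,t]$.

### Expansion and diagrams

By (1), $q^{M_n}=\prod_{s<t}(1-\lambda U_{st})$. Expand the product as a sum over graphs, and cut each graph at the times that are not interior to any edge. This gives (3). The lace identity [13, Chapter 3], valid for arbitrary edge weights, states that for $j\ge2$
$$J[0,j]=\sum_{N\ge1}(-\lambda)^NJ^{(N)},\qquad J^{(N)}=\sum_{\mathcal L}\ \prod_{st\in\mathcal L}U_{st}\prod_{st\text{ compatible with }\mathcal L}(1-\lambda U_{st}).$$
The sum is over laces $\mathcal L$ with $N$ edges.

For $N=1$ the lace is the edge $0j$, and all other edges are compatible. For $N\ge2$ the edges $s_lt_l$ satisfy
$$0=s_1<s_2<t_1\le s_3<t_2\le\dots\le s_N<t_{N-1}<t_N=j .$$
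These times cut $[0,j]$ into $2N-1$ intervals, called lines. Every edge contained in a single line is compatible. Only the lines numbered $3,5,\dots,2N-3$ can have length zero.

Put $\Pi_j^{(N)}(x)=E[J^{(N)};S_j=x]$ and $\bar\Pi_j=\sum_N\lambda^N\Pi_j^{(N)}$. For $0\le\zeta\le z$, define $G_\zeta,H_\zeta,b_\zeta$ with $\zeta$ in place of $z$. For a weight $w$, set
$$\|w\|_\zeta=\sup_x\sum_nw(n,x)c_n(x)\zeta^n .$$
We use the weights $j$, $j^2$, $j^3$, $x_1^2$, $|x|^2$ and $|x|^{20}\mathbf 1\{j\le L\}$. Submultiplicativity gives
$$\|j\|_\zeta\le b_\zeta,\qquad\|j^2\|_\zeta\le2\|H_\zeta*G_\zeta^{*2}\|_\infty,\qquad\|j^3\|_\zeta\le6\|G_\zeta^{*4}\|_\infty .$$

For $N=1$ we have $\Pi_j^{(1)}(x)\le\delta_0(x)c_{j-1}(e_1)$. Hence, for $r\le3$,
$$\sum_jj^r\Pi_j^{(1)}(0)\zeta^j\le16\,\|j^r\|_\zeta.\tag{A1}$$

For $N\ge2$, keep only the compatible edges within lines, and use $U_{st}\le\mathbf 1\{S_s=S_t\}$. With $y_l=S_{s_{l+1}}-S_{s_l}$ and $y_0=y_N=0$, the sum $\sum_{j,x}\Pi_j^{(N)}(x)\zeta^j$ is at most
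$$\sum_{y_1,\dots,y_{N-1}}\ \prod_{l=1}^NF_{2l-1}(y_{l-1}+y_l)\prod_{l=1}^{N-1}F_{2l}(y_l).$$
Here $F_i=G_\zeta$ for lines that can have length zero, and $F_i=H_\zeta$ for the others.

Each of our weights is at most $(2N)^{20}$ times the sum of its values on the lines. Bound the weighted line by $\|w\|_\zeta$, and sum over the $y_l$ successively, moving outwards from that line. Each sum involves two lines.

All these pairs contain an $H_\zeta$ and are bounded by $b_\zeta$, with at most one exception. The exception occurs only for $N\ge4$, and is bounded by $\|G_\zeta*G_\zeta\|_\infty\le1+2b_\zeta$. Their product is at most $(1+2b_\zeta)b_\zeta^{\max(N-2,1)}$. So if $\lambda b_\zeta\le1/2$,
$$\sum_{N\ge2}\lambda^N\sum_{j,x}w(j,x)\Pi_j^{(N)}(x)\zeta^j\le C_*\lambda^2b_\zeta(1+b_\zeta)\|w\|_\zeta.\tag{A2}$$

### Bootstrap

Integrals below are over $[-\pi,\pi]^d$ with normalized measure. For $d>2r$, the integral $\int(1-\hat p)^{-r}$ is finite. It is nonincreasing in $d$, by Jensen's inequality applied to the average over omitted coordinates. Also $\int\hat p^4\le3/(2d)^2$. The Cauchy–Schwarz inequality, with finitely many small $d$ absorbed in the constant, gives
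$$\int(1-\hat p)^{-2}\le C_*,\qquad\int\frac{\hat p^2}{(1-\hat p)^2}\le\frac{C_*}d,\qquad\int\frac{\hat p^2}{(1-\hat p)^3}\le\frac{C_*}d\quad(\text{the last for }d\ge13).\tag{A3}$$

Let $\Theta(\zeta)=d\max(b_\zeta,\|x_1^2\|_\zeta)$. This function is continuous on $[0,z)$ and vanishes at $0$. Suppose that $\Theta(\zeta)\le2K_0$, where the absolute constant $K_0$ is chosen below. Recall that $\lambda\le\varepsilon_0d$. If $\varepsilon_0$ is small in terms of $K_0$, then $\lambda b_\zeta\le\eta$, and (A1) and (A2) give
$$\sum_{j,x}j\,\bar\Pi_j(x)\zeta^j\le\eta,\qquad\sum_{j,x}|x|^2\bar\Pi_j(x)\zeta^j=d\sum_{j,x}x_1^2\bar\Pi_j(x)\zeta^j\le\eta.\tag{A4}$$

By (3), $\hat G_\zeta=1/\hat F_\zeta$, where
$$\hat F_\zeta(k)=1-\zeta\hat p(k)-\sum_{j\ge2}\zeta^jE\big[J[0,j]e^{ik\cdot S_j}\big].$$
Since $1-\hat p(k)\ge2|k|^2/(\pi^2d)$, (A4) implies
$$\hat F_\zeta(k)=\hat F_\zeta(0)+(\zeta+\vartheta)(1-\hat p(k)),\qquad|\vartheta|\le3\eta.\tag{A5}$$
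We have $\hat F_\zeta(0)>0$, and $\hat F_\zeta\ge1/2-\eta$ when $\zeta\le1/2$. In all cases, therefore, $\hat F_\zeta\ge(1-\hat p)/8$.

From $H_\zeta\le\zeta p*G_\zeta$ we get
$$H_\zeta*G_\zeta\le\zeta p+2\zeta^2p*p*G_\zeta*G_\zeta .$$
So $b_\zeta\le C_*/d$ by (A3).

Next, (A4) and symmetry give $|\partial_1^2\hat F_\zeta|\le3/d$ and $|\partial_1\hat F_\zeta|\le3|k_1|/d$. By symmetry again,
$$\int k_1^2(1-\hat p)^{-3}=\frac1d\int|k|^2(1-\hat p)^{-3}\le C_* .$$
Hence
$$\|x_1^2\|_\zeta\le\int\Big(\frac{|\partial_1^2\hat F_\zeta|}{\hat F_\zeta^2}+\frac{2|\partial_1\hat F_\zeta|^2}{\hat F_\zeta^3}\Big)\le\frac{C_*}d .$$

These last constants do not depend on $K_0$. Take $K_0$ larger than them, and then fix $\varepsilon_0$. We have shown that $\Theta\le2K_0$ implies $\Theta\le K_0$. By continuity, $\Theta\le K_0$ on $[0,z)$. By monotone convergence, this bound and (A4) also hold at $\zeta=z$, and so does (A5).

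### Proof of the five assertions

*(a) and (c).* Since $Z_nz^n\ge1$, we have $\hat G_\zeta(0)\to\infty$ as $\zeta\uparrow z$. So $\hat F_z(0)=0$. Together with (A4) and $\bar a_j\le z^j\bar\Pi_j$, this gives (a). Assertion (c) follows from (A2), because $\Pi_j^{(1)}$ is supported at the origin.

*(b).* By (A4), $\partial_\zeta\hat F_\zeta(0)\le-1+\eta$. Then (A5) gives $\hat F_\zeta(k)\ge c(z-\zeta+|k|^2)$ for $\zeta\ge1/2$. It follows that
$$\|j^3\|_\zeta\le6\int\hat F_\zeta^{-4}\le C(z-\zeta)^{\alpha-3}.$$
For $L\ge2$, take $\zeta=z(1-1/L)$ in (A1) and (A2):
$$\sum_{j\le L}\sum_xj^3\bar\Pi_j(x)z^j\le C\lambda L^{3-\alpha}.\tag{A6}$$
Summing over dyadic intervals gives (b).

*(d).* The bounds on $b$ are already proved. Let $\Gamma$ be the Green function of the simple random walk. By (A5) at $\zeta=z$, we have $|G(x)-\Gamma(x)|\le5\eta\Gamma(0)$. For $x\ne0$, the maximum principle gives $\Gamma(x)\le\Gamma(e_1)=\Gamma(0)-1$. Finally $\Gamma(0)=\int(1-\hat p)^{-1}\le(1-C_5)^{-1}<1.16$, since $C_5=0.135\ldots$ [20]. So $G(x)\le1/5$.

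*(e).* We first check that $\||x|^2\|_z\le C_*/d$. For $d\le12$ this follows from $\Theta\le K_0$. For $d\ge13$, use $|x|\le j$, then (A3) and
$$H*G^{*2}\le zp+3z^2p*p*G^{*3}.$$

The term $j=1$ of the sum in (e) vanishes. By (A2),
$$\sum_{j,x}(|x|^2-j)a_j(x)=\lambda\sum_{j\ge2}j\,\Pi_j^{(1)}(0)z^j+O(\lambda^2/d^2),$$
with an absolute implied constant. Since $\Pi_2^{(1)}(0)=1/(2d)$, the first term on the right is at least $\lambda/d$. Decreasing $\varepsilon_0$ if necessary gives the lower bound $\lambda/(2d)$.

As $q\to1$ we have $\Pi_j^{(1)}(0)z^j\to P(T_0=j)$. The tails of $\sum_jj\,\Pi_j^{(1)}(0)z^j$ are uniformly small by (A6), divided by $\lambda$. So this sum tends to $\tau_d$. ∎
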